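\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\MV}{\mathcal{MV}}
\newcommand{\asl}{\widehat{\mathrm{sl}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oa}{\overline{a}}
\newcommand{\op}{\overline{p}}
\newcommand{\oq}{\overline{q}}
\newcommand{\olambda}{\overline{\lambda}}

\begin{document}

\title[Rank 2 affine MV polytopes by reflection]{Rank 2 affine MV polytopes by reflection and a maximum principle}
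\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumann, Dunlap, Kamnitzer and Tingley showed that certain decorated polygons, defined by conditions on their diagonals, realize the crystal $B(-\infty)$ for $\asl_2$. We give a short proof. The polygon with a prescribed right side is written down directly, as a hull of reflected copies of that side, and it is unique by a maximum principle. These two facts also supply the hypotheses of Kashiwara and Saito's criterion. The same argument works for $A_2^{(2)}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra, and let $B(-\infty)$ be Kashiwara's crystal for $U^+(\g)$. In finite type, the elements of this crystal can be drawn as Mirkovi\'c-Vilonen (MV) polytopes \cite{And,Kam07,Kam10}. For $\asl_2$, Baumann, Dunlap, Kamnitzer and Tingley \cite{BDKT} found an elementary analogue, a set $\MV$ of decorated polygons satisfying a condition on each pair of crossing diagonals. They proved that every possible right side belongs to exactly one MV polytope. Their main theorem is that the resulting operators on $\MV$ make it a copy of $B(-\infty)$, with negation as Kashiwara's involution.

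In \cite{BDKT} the first statement comes from an induction on height, which uses five families of special polytopes, carries two auxiliary propositions, and splits into three cases. The second rests on an algorithm that tracks the diagonals while a polytope is deformed. Here we prove both statements (Theorems \ref{th:data} and \ref{th:crystal}) without the induction or the algorithm. There are three steps.
\begin{enumerate}
\item Remove two consecutive edges from the right side, and reflect the part below them by $s_0$ and the part above them by $s_1$. The left side is the hull, in the root directions, of the paths obtained in this way and of one more path for the imaginary root (Proposition \ref{prop:hull}). Convexity and integrality can be read off from this formula.
\item The difference of the support functions of two solutions has no positive interior maximum (Proposition \ref{prop:max}). This gives uniqueness. It also shows which edges a crystal operator leaves in place.
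\item The formula computes $\varphi_0^*$, and the maximum principle shows that $f_0$ and $f_0^*$ either agree or commute (Proposition \ref{prop:neck}). Kashiwara and Saito's criterion then applies.
\end{enumerate}
That criterion, which is also the input used in \cite{BDKT}, is the only theorem we quote. Type $A_2^{(2)}$ needs no further ideas, and in particular no similarity of crystals.

Several ingredients have precedents. The plan of step (iii), to separate $f_0$ from $f_0^*$ by a diagonal, is that of \cite[Proposition 4.14]{BDKT}. The formula \eqref{eq:a1} for the first left edge is essentially \cite[Remark 3.22]{BDKT}, where it is a by-product of the induction. Hulls of reflected vertices occur in the Anderson-Mirkovi\'c conjecture, which concerns a single crystal operator in finite type \cite[Conjecture 5.1]{Kam07}. Muthiah and Tingley \cite{MT} use the fact that one side is a reflection of the other when all the diagonals are parallel. Step (ii) is modelled on the usual comparison argument for first order equations (see \cite{CIL}).

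There are also constructions of affine MV polytopes from preprojective algebras \cite{BKT}, PBW bases \cite{MT} and KLR algebras \cite{TW}. Their identification with $\MV$ goes through \cite{MT}, which relies on the theorems reproved here. More recently, Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{AIMMUW} gave a tableau algorithm that computes one side of an integral $\asl_2$ MV polytope from the other. They too take the crystal theorem from \cite{BDKT}.

\section{Background}

\subsection{Crystals}

By a \emph{lowest weight crystal} we mean a set $B$ with an element $b_-$, a weight function with $\wt(b_-)=0$, and maps $e_i,f_i\colon B\to B\sqcup\{\emptyset\}$ subject to the following rules. We have $f_ib=b'$ exactly when $e_ib'=b$, and then $\wt(b)=\wt(b')+\alpha_i$. Every element is carried to $b_-$ by some sequence of operators $f_i$. One sets
\[
\varphi_i(b)=\max\{n: f_i^nb\neq\emptyset\},\qquad \varepsilon_i(b)=\varphi_i(b)-\langle\wt(b),\alpha_i^\vee\rangle .
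\]
We use the criterion of Kashiwara and Saito \cite[Proposition 3.2.3]{KS} in the symmetric form given by Tingley and Webster.

\begin{Theorem}[{\cite[Proposition 1.4]{TW}}]\label{th:KS}
Let $(e_i,f_i)$ and $(e_i^*,f_i^*)$ be two lowest weight crystal structures on a set $B$, with the same $b_-$ and the same weight function. Put
\[
J_i(b)=\varphi_i(b)+\varphi_i^*(b)-\langle\wt(b),\alpha_i^\vee\rangle .
\]
Suppose that, for all $b\in B$ and all $i\neq i'$,
\begin{enumerate}
\item\label{ks1} $e_ib\neq\emptyset$ and $e_i^*b\neq\emptyset$;
\item\label{ks2} $e_i^*e_{i'}b=e_{i'}e_i^*b$;
\item\label{ks3} $J_i(b)\geq0$;
\item\label{ks4} if $J_i(b)=0$, then $e_ib=e_i^*b$;
\item\label{ks5} if $J_i(b)\geq1$, then $\varphi_i^*(e_ib)=\varphi_i^*(b)$ and $\varphi_i(e_i^*b)=\varphi_i(b)$;
\item\label{ks6} if $J_i(b)\geq2$, then $e_ie_i^*b=e_i^*e_ib$.
\end{enumerate}
Then $(B,e_i,f_i)\simeq B(-\infty)$, and $e_i^*,f_i^*$ are the conjugates of $e_i,f_i$ by Kashiwara's involution. \qed
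\end{Theorem}

\subsection{The $\asl_2$ root system}\label{ss:roots}

Let $\alpha_0,\alpha_1$ be the simple roots, $s_0,s_1$ the simple reflections, and $\delta=\alpha_0+\alpha_1$. We work in the real plane spanned by the roots, with coordinates $\mu=x(\mu)\alpha_1+y(\mu)\alpha_0$. Thus $s_0$ preserves $x$ and $s_1$ preserves $y$. We picture $\delta$ as pointing upwards, with $\alpha_1$ to its right.

The directions of the positive roots are indexed by the ordered set of \emph{types}
\[
T=\{1\prec2\prec3\prec\cdots\prec\infty\prec\cdots\prec-3\prec-2\prec-1\}.
\]
Namely, for $n\geq1$,
\[
\beta_n=\alpha_1+(n-1)\delta,\qquad \beta_\infty=\delta,\qquad \beta_{-n}=\alpha_0+(n-1)\delta .
\]
A type is \emph{real} if it is not $\infty$, and \emph{inner} if it is not $\pm1$. We agree that $-\infty=\infty\pm1=\infty$. The following facts are immediate.
\begin{itemize}
\item[(R1)] The numbers $\theta_k=x(\beta_{-k})/(x+y)(\beta_{-k})$ increase strictly along $T$ from $\theta_1=0$ to $\theta_{-1}=1$, and $\theta_{\pm n}\to\theta_\infty$ as $n\to\infty$.
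\item[(R2)] $s_0\beta_{k-1}=\beta_{-k}$ for $k\neq1$, and $s_1\beta_{k+1}=\beta_{-k}$ for $k\neq-1$.
\item[(R3)] Each $\beta_k$ is primitive in the root lattice. For real $k\neq-1$, the roots $\beta_{-k}$ and $\beta_{-k-1}$ form a basis of that lattice.
\end{itemize}
For $0\leq\theta\leq1$, consider the linear form
\[
L_\theta=\theta y-(1-\theta)x,\qquad\text{and write }\ell_k=L_{\theta_k}.
\]
The number $L_\theta(\beta_{-k})$ has the sign of $\theta-\theta_k$. So if a path runs through segments with directions $\beta_{-k}$ in the order of $T$, then $\ell_k$ is maximal on it exactly along the segment of type $k$.

\section{$\asl_2$ MV polytopes}\label{sec:MV}

\begin{Definition}
A \emph{Lusztig datum} $\mathbf a$ consists of a real number $a_k\geq0$ for each real type $k$, almost all zero, and a finite list $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ of positive real numbers, called parts. We put $a_\infty=|\lambda|=\sum_r\lambda_r$, and $\lambda_1=0$ if $\lambda$ is empty. The datum is \emph{integral} if all these numbers are integers.
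\end{Definition}

\begin{Definition}
A \emph{decorated GGMS polytope} $P$ is a pair of Lusztig data $\mathbf a=(a_k,\lambda)$ and $\overline{\mathbf a}=(\oa_k,\olambda)$, its \emph{right} and \emph{left} data, such that $\sum_k a_k\beta_k=\sum_k\oa_k\beta_{-k}$. This sum is $\wt(P)$. We call $P$ integral if both data are.
\end{Definition}

Starting from a common bottom vertex, the vectors $a_k\beta_k$, taken in the order of $T$, trace the \emph{right side} of a convex polygon. The vectors $\oa_k\beta_{-k}$ trace its \emph{left side}. The bottom vertex is placed at $0$ unless we say otherwise. The right edge of type $k$ runs from $p_k$ to $q_k$, and the left edge of type $k$ from $\op_k$ to $\oq_k$; either may be a single point. The vertical edges are decorated by $\lambda$ and $\olambda$, and the \emph{width} $w$ is defined by $p_\infty-\op_\infty\in w\alpha_1+\br\delta$. For real inner $k$ put
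\[
u_k=x(p_k)-x(\oq_k),\qquad v_k=y(\op_k)-y(q_k).
\]
So $u_k=0$ means that the diagonal $[p_k,\oq_k]$ is parallel to $\alpha_0$, and $v_k=0$ means that $[\op_k,q_k]$ is parallel to $\alpha_1$.

\begin{Definition}\label{def:MV}
An \emph{MV polytope} is a decorated GGMS polytope with the following properties.
\begin{itemize}
\item[(D)] $\min(u_k,v_k)=0$ for every real inner $k$.
\item[(I)] No part of $\lambda$ or $\olambda$ exceeds $w$. If $p_\infty-\op_\infty$ and $q_\infty-\oq_\infty$ are parallel, then $\lambda=\olambda$. If they are not, then deleting a part equal to $w$ from one of $\lambda,\olambda$ gives the other.
\end{itemize}
The set of integral MV polytopes is denoted by $\MV$.
\end{Definition}

This is \cite[Definition 3.4]{BDKT}. In the notation used there, $a_{-n}=a^n$, $[p_n,q_n]=[\mu_{n-1},\mu_n]$, $[p_\infty,q_\infty]=[\mu_\infty,\mu^\infty]$ and $[p_{-n},q_{-n}]=[\mu^n,\mu^{n-1}]$, and likewise with bars. Also $x=(\cdot,\omega_1)$ and $y=(\cdot,\omega_0)$.

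\begin{Remark}\label{rem:sym}
Two symmetries preserve Definition \ref{def:MV}. Exchanging $\alpha_0$ and $\alpha_1$ swaps the two data and swaps $u_k$ with $v_k$. Negation $P\mapsto *P$ swaps $a_k$ with $\oa_{-k}$ and $\lambda$ with $\olambda$. It preserves $\wt$ and $w$, and $u_k(*P)=u_{-k}(P)$, $v_k(*P)=v_{-k}(P)$ for real inner $k$.
\end{Remark}

\begin{Theorem}[{\cite[Theorem 3.11]{BDKT}}]\label{th:data}
Every Lusztig datum $\mathbf a$ is the right datum of exactly one MV polytope $P_{\mathbf a}$. This polytope is integral if and only if $\mathbf a$ is.
\end{Theorem}

\subsection{Proof of Theorem \ref{th:data}}

We first put (I) in the same shape as (D). For large $n$ the edges of types $\pm n$ are points, so we can define
\[
u_\infty=x(q_\infty)-x(\oq_\infty)=u_{-n},\qquad v_\infty=y(\op_\infty)-y(p_\infty)=v_n .
\]
Write $\lambda\sim_w\olambda$ if neither list has a part exceeding $w$, and the two differ only in the number of parts equal to $w$. This relation is symmetric and transitive.

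\begin{Lemma}\label{lem:middle}
Suppose that a right side and a left side satisfy \textup{(D)}, and let $\lambda$ decorate the right vertical edge. A decoration $\olambda$ of the left vertical edge satisfies \textup{(I)} if and only if $\lambda\sim_w\olambda$. There is at most one such $\olambda$, and there is one if and only if
\begin{equation}\label{eq:middle}
\min(u_\infty,\ v_\infty,\ w-\lambda_1)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Condition (D) for the types $\pm n$, with $n$ large, shows that $u_\infty,v_\infty\geq0$, and that each of $q_\infty-\oq_\infty$ and $p_\infty-\op_\infty$ equals $w\alpha_1$ or $w\alpha_1-w\delta$. The difference of these two vectors is $(a_\infty-\oa_\infty)\delta$. So $a_\infty-\oa_\infty$ is $0$ if they are parallel and $\pm w$ if not, which proves the first assertion. It also shows that the two sides dictate whether $\olambda$ must be $\lambda$, or $\lambda$ with a part $w$ added, or $\lambda$ with a part $w$ deleted. The last case occurs exactly when $u_\infty$ and $v_\infty$ are both positive. The only requirement is then that $\lambda_1\leq w$, with equality in the last case, and this is \eqref{eq:middle}.
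\end{proof}

We now construct the left side. Fix a Lusztig datum $\mathbf a$, and let $R$ be the corresponding right side, running from $0$ to $\nu$. For each type $j\neq-1$, mark two points of $R$:
\[
(\xi_j,\eta_j)=
\begin{cases}
(p_j,\ q_{j+1})&\text{if $j$ is real},\\
(p_\infty,\ p_\infty+\lambda_1\delta)&\text{if $j=\infty$}.
\end{cases}
\]
Put $z_j=x(\xi_j)\alpha_1+y(\eta_j)\alpha_0$. Let $\gamma_j$ be the path through $z_j$ formed by
\begin{itemize}
\item the image of the part of $R$ from $0$ to $\xi_j$ under $\mu\mapsto z_j+s_0(\mu-\xi_j)$, and
\item the image of the part of $R$ from $\eta_j$ to $\nu$ under $\mu\mapsto z_j+s_1(\mu-\eta_j)$.
\end{itemize}
The first map preserves $x$ and the second preserves $y$, so $\gamma_j$ starts on the line $x=0$ and ends on the line $y=y(\nu)$. By (R2), it runs through segments with directions $\beta_{-k}$, for $k$ inner, in the order of $T$.

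For real $k\neq-1$, let $z_{j,k}$ be the vertex of $\gamma_j$ between the types $k$ and $k+1$. This is the starting point if $k=1$ and the end point if $k=-2$. Both $\ell_k$ and $\ell_{k+1}$ attain their maximum over $\gamma_j$ there. The vertex $z_{j,k}$ is the image of $p_k$ if $k\preceq j$, and of $q_{k+1}$ if $k\succeq j$. Hence
\begin{equation}\label{eq:cross}
x(z_{j,k})=x(z_k)\ \text{ if }k\preceq j,\qquad y(z_{j,k})=y(z_k)\ \text{ if }k\succeq j .
\end{equation}

There are only finitely many distinct paths $\gamma_j$, since $\gamma_n$ and $\gamma_{-n}$ do not depend on $n$ once $n$ is large. Let $\Gamma$ be their union, and set
\[
K=\{\mu:\ \ell_k(\mu)\leq\max\nolimits_\Gamma\ell_k\ \text{ for all }k\in T\}.
\]
Let $F_k$ be the face of $K$ on which the inequality of type $k$ is an equality. Each $F_k$ meets $\Gamma$. The convex hull of $\Gamma$ is a polygon, so for large $n$ the lines carrying the $F_n$ all pass through one of its vertices, and the same goes for the $F_{-n}$. Thus $\partial K$ consists of a half-line $F_1$ in $x=0$, then segments $F_k$ with directions $\beta_{-k}$, almost all of them points, and then a half-line $F_{-1}$ in $y=y(\nu)$. Both $x$ and $y$ weakly increase along it.

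\begin{Proposition}\label{prop:hull}
The points $0$ and $\nu$ lie on $\partial K$. The part of $\partial K$ between them, suitably decorated, is the left side of an MV polytope with right datum $\mathbf a$. If $\mathbf a$ is integral, so is this polytope.
\end{Proposition}

\begin{proof}
Write $\op_k,\oq_k$ for the lower and upper ends of $F_k$.

\smallskip\noindent\textit{The inequalities.} We claim that, for real $k\neq-1$, the vertex $\oq_k=\op_{k+1}$ satisfies
\begin{equation}\label{eq:corner}
x(\oq_k)\leq x(z_k),\qquad y(\oq_k)\geq y(z_k).
\end{equation}
The first inequality is clear if $z_k\in F_{k+1}$. If not, choose $j$ with $z_{j,k}\in F_{k+1}$, so that $\ell_{k+1}(z_{j,k})>\ell_{k+1}(z_k)$. By \eqref{eq:cross}, the points $z_{j,k}$ and $z_k$ have the same $x$ or the same $y$. In either case $x(z_{j,k})\leq x(z_k)$, and $x(\oq_k)\leq x(z_{j,k})$ because $\oq_k$ is the lower end of $F_{k+1}$. The second inequality is proved in the same way, with $F_k$ in place of $F_{k+1}$.

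The cases $k=1$ and $k=-2$ of \eqref{eq:corner} give $0\in F_1$ and $\nu\in F_{-1}$, so we do have a left side. Since $x(z_k)=x(p_k)$ and $y(z_{k-1})=y(q_k)$, the claim also gives $u_k,v_k\geq0$ for all real inner $k$, and hence for $k=\infty$. Finally $w\geq\lambda_1$, because $K$ contains $z_\infty=p_\infty+\lambda_1\delta-\lambda_1\alpha_1$.

\smallskip\noindent\textit{The equalities.} Let $k$ be inner, and choose a path $\gamma_j$ that meets $F_k$. Its whole segment of type $k$ then lies in $F_k$. Suppose first that $k$ is real. By \eqref{eq:cross},
\begin{align*}
x(\oq_k)&\geq x(z_{j,k})=x(p_k)&&\text{if }j\succeq k,\\
y(\op_k)&\leq y(z_{j,k-1})=y(q_k)&&\text{if }j\prec k.
\end{align*}
So $u_k=0$ or $v_k=0$, which proves (D). Now let $k=\infty$, so that $F_\infty$ contains $z_{j,\pm n}$ for large $n$. In the same way, $u_\infty=0$ if $j\succ\infty$, and $v_\infty=0$ if $j\prec\infty$. If $j=\infty$, then $z_\infty\in F_\infty$ and $w=\lambda_1$. So \eqref{eq:middle} holds, and Lemma \ref{lem:middle} provides $\olambda$.

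\smallskip\noindent\textit{Integrality.} If $\mathbf a$ is integral, all the $z_{j,k}$ are lattice points. So for real $k\neq-1$, the vertex $\oq_k$ is the intersection of two lines through lattice points, with directions $\beta_{-k}$ and $\beta_{-k-1}$. By (R3) it is a lattice point, and therefore all the $\oa_k$ are integers. This includes $\oa_\infty=|\olambda|$. As $\olambda$ is obtained from $\lambda$ by adding or deleting at most one part, its parts are integers too.
\end{proof}

\begin{Example}
Let $a_1=3$ and $a_{-1}=5$, with all other entries zero. In the coordinates $(x,y)$, the path $\gamma_1$ joins $(0,0)$ to $(10,5)$, and $\gamma_{-2}$ joins $(0,-1)$ to $(3,5)$. All the other paths run from $(0,-6)$ through $(3,0)$ to $(13,5)$. The region $K$ is cut out by $x\geq0$, $y-2x\leq0$, $2y-3x\leq1$ and $y\leq5$. The left side has vertices $(0,0),(1,2),(3,5)$, so $\oa_2=\oa_3=1$.
\end{Example}

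For uniqueness, let $h_P(\theta)$ be the maximum of $L_\theta$ on the left side of $P$. The function $h_P$ on $[0,1]$ is continuous and piecewise affine, with finitely many breaks, all among the $\theta_k$. It equals $L_\theta(\op_k)$ just to the left of $\theta_k$, and $L_\theta(\oq_k)$ just to the right. Also $h_P(0)=0$ and $h_P(1)=y(\wt(P))$.

\begin{Proposition}\label{prop:max}
Let $P$ and $P'$ be MV polytopes whose right data agree except possibly in $a_{-1}$, and let $c\in T$. Assume either that $h_P(\theta_c)\leq h_{P'}(\theta_c)$, or that $c$ is real and inner with $v_c(P)=0$. Then $h_P\leq h_{P'}$ on $[0,\theta_c]$.
\end{Proposition}

\begin{proof}
Suppose not. Then $\Delta=h_P-h_{P'}$ attains a positive maximum over $[0,\theta_c]$ at some $\theta_k$. The type $k$ is inner, since $\Delta(0)=0$, and $\Delta(1)\leq0$ if $c=-1$. Note that $P$ and $P'$ have the same right edges of inner type.

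Just to the left of $\theta_k$, the function $\Delta$ agrees with the affine function $\theta\mapsto L_\theta(\op_k-\op'_k)$. This affine function is therefore weakly increasing, and it is positive at $\theta_k$, so it is positive at $\theta=1$. This says that $y(\op_k)>y(\op'_k)$, whence $v_k(P)>v_k(P')\geq0$.

Under either assumption we now have $k\neq c$. So $\Delta$ is weakly decreasing just to the right of $\theta_k$, where it agrees with $\theta\mapsto L_\theta(\oq_k-\oq'_k)$. Evaluating this affine function at $\theta=0$ gives $x(\oq_k)<x(\oq'_k)$, whence $u_k(P)>u_k(P')\geq0$.

Thus $u_k(P)$ and $v_k(P)$ are both positive. By (D) and \eqref{eq:middle}, this forces $k=\infty$ and $w(P)=\lambda_1\leq w(P')$. But $\Delta(\theta_\infty)>0$ says that $w(P)>w(P')$, a contradiction.
\end{proof}

If $P$ and $P'$ have the same right datum, then Proposition \ref{prop:max} with $c=-1$, applied in both directions, gives $h_P=h_{P'}$. So the left sides agree, and by Lemma \ref{lem:middle} so do their decorations. Together with Proposition \ref{prop:hull}, this proves Theorem \ref{th:data}. \qed

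\medskip
The construction also computes the first edge on the left.

\begin{Corollary}\label{cor:first}
In $P_{\mathbf a}$ we have $\oa_1=\max\bigl(m,\ \langle\wt(P_{\mathbf a}),\alpha_0^\vee\rangle-a_{-1}\bigr)$, where $m$ does not depend on $a_{-1}$. If $\mathbf a\neq0$, then $a_1>0$ or $\oa_1>0$.
\end{Corollary}

\begin{proof}
The maximum of $\ell_2$ over $\gamma_j$ is attained at its starting point $z_j-s_0\xi_j$, which lies on the line $x=0$. So $\oq_1$ is the highest of these starting points, and
\begin{equation}\label{eq:a1}
\oa_1=\max_{j\neq-1}\ y(\eta_j-s_0\xi_j).
\end{equation}
Only the term $j=-2$ involves $a_{-1}$. For this term $\eta_j=\nu$ and $s_0\xi_j=s_0\nu+a_{-1}\alpha_0-a_{-2}\alpha_1$, so it equals $\langle\nu,\alpha_0^\vee\rangle-a_{-1}$.

Now suppose that the first nonzero edge of $R$ has type $k\neq1$. Then $\xi_{k-1}=0$, and $\eta_{k-1}$ is a positive multiple of $\beta_k$. So the term $j=k-1$ is positive.
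\end{proof}

\section{Crystal structure}\label{sec:crystal}

By Theorem \ref{th:data} and Remark \ref{rem:sym}, the set $\MV$ is parametrized by integral right data, and also by integral left data.

\begin{Definition}\label{def:ops}
The operators $e_0$ and $f_0$ add $1$ and $-1$ to $a_{-1}$, keeping the rest of the right datum fixed. The operators $e_1$ and $f_1$ add $1$ and $-1$ to $\oa_{-1}$, keeping the rest of the left datum fixed. The result is $\emptyset$ if the entry becomes negative. We put $e_i^*=*e_i*$ and $f_i^*=*f_i*$, where $*$ is negation.
\end{Definition}

Thus $e_0^*,f_0^*$ change only the entry $\oa_1$ of the left datum, and $e_1^*,f_1^*$ change only the entry $a_1$ of the right datum. We have
\[
\varphi_0=a_{-1},\qquad\varphi_1=\oa_{-1},\qquad\varphi_0^*=\oa_1,\qquad\varphi_1^*=a_1 .
\]

\begin{Theorem}[{\cite[Theorem 4.5]{BDKT}}]\label{th:crystal}
With these operators, $\MV$ is isomorphic to $B(-\infty)$, and negation corresponds to Kashiwara's involution.
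\end{Theorem}

\subsection{Proof of Theorem \ref{th:crystal}}

The one remaining point is the interaction of $f_0$ with $f_0^*$. We first describe the places where a polytope can be cut so as to separate them.

\begin{Definition}
A \emph{neck} of an MV polytope is a real inner type $c$ with $v_c=0$, or the type $c=\infty$ if $\lambda_1=\olambda_1=w$.
\end{Definition}

By Remark \ref{rem:sym}, if $c$ is a neck of $Q$, then $-c$ is a neck of $*Q$.

\begin{Proposition}\label{prop:neck}
Let $Q\in\MV$.
\begin{enumerate}
\item\label{n1} If $Q$ has no neck, then $f_0Q=f_0^*Q\neq\emptyset$.
\item\label{n2} If $Q$ has a neck and $\varphi_0(Q)>0$, then $\varphi_0^*(f_0Q)=\varphi_0^*(Q)$. If in addition $\varphi_0^*(Q)>0$, then $f_0^*f_0Q=f_0f_0^*Q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\eqref{n1} For every real inner $k$ we have $v_k\geq1$, and so $u_k=0$. Hence $\lambda=\olambda$ by (I), and $w=v_\infty$ is an integer. Since $\infty$ is not a neck, $\lambda_1\leq w-1$. Also $\oa_1\geq v_2\geq1$ and $a_{-1}\geq v_{-2}\geq1$.

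Subtract $1$ from both $\oa_1$ and $a_{-1}$. This translates the left edges of inner type by $-\alpha_0$. For real inner $k$ it keeps $u_k=0$ and lowers $v_k$ by $1$, and it lowers $w$ by $1$. The result is therefore an MV polytope, and by definition it is both $f_0Q$ and $f_0^*Q$.

\eqref{n2} Let $c$ be a neck of $Q$, and let $A=f_0Q$. Proposition \ref{prop:max}, applied with the type $-1$, gives $h_A\leq h_Q$ on $[0,1]$. Applied with the type $c$, it gives $h_Q\leq h_A$ on $[0,\theta_c]$; if $c=\infty$, its hypothesis holds because $w(Q)=\lambda_1\leq w(A)$. It follows that:
\begin{itemize}
\item[(A)] The left edges of $A$ of types $\prec c$ are those of $Q$, and its left edge of type $c$ is an initial segment of that of $Q$.
\end{itemize}
If $\infty\prec c$, the decorations agree as well, by Lemma \ref{lem:middle}. In particular $A$ and $Q$ have the same $\oa_1$, which is the first assertion.

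Now suppose $\varphi_0^*(Q)>0$. Let $B=f_0^*Q$, placed so that its top vertex is that of $Q$. Applying (A) to $*Q$ gives:
\begin{itemize}
\item[(B)] The right edges of $B$ of types $\succ c$ are those of $Q$, with the same decoration if $\infty\succ c$. Its right edge of type $c$ is a final segment of that of $Q$.
\end{itemize}
Take the right side of $B$ with its last edge shortened by $\alpha_0$, and the left side of $A$ with its first edge shortened by $\alpha_0$. Both run from $\alpha_0$ to $\wt(Q)-\alpha_0$, so they bound an integral decorated GGMS polytope $G$.

We check that $G$ is MV. The condition attached to an inner type $k$ involves only the two edges of type $k$. If $k\prec c$, these are the edges of $B$, by (A). If $k\succ c$, they are the edges of $A$, by (B). This leaves $k=c$. If $c$ is real, then (A) and (B) give $v_c(G)=v_c(Q)=0$ and $u_c(G)\geq u_c(Q)\geq0$. If $c=\infty$, they show that $A$, $B$, $G$ and $Q$ have the same width $w$, and then
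\[
\lambda(G)=\lambda(B)\sim_w\olambda(B)=\olambda(Q)\sim_w\lambda(Q)=\lambda(A)\sim_w\olambda(A)=\olambda(G).
\]
So $G\in\MV$, using Lemma \ref{lem:middle} in the last case. Its right datum shows that $G=f_0B$, and its left datum shows that $G=f_0^*A$.
\end{proof}

\begin{Remark}
Part \eqref{n1} needs the necks of type $\infty$, which are not among the active diagonals of \cite{BDKT}. For the parallelogram $Q$ with $\lambda=\olambda=(1)$ and $a_{-1}=\oa_1=1$, every $v_k$ equals $1$, and yet $f_0Q\neq f_0^*Q$.
\end{Remark}

We can now apply Theorem \ref{th:KS}. By Corollary \ref{cor:first}, every $P\in\MV$ other than the point admits some $f_i^*$, and by negation it also admits some $f_i$. These operators lower the weight, so both structures are lowest weight crystals, with the point as $b_-$. Condition \eqref{ks1} is clear. Condition \eqref{ks2} holds because $e_0$ and $e_1^*$ change different entries of the right datum, and $e_1$ and $e_0^*$ change different entries of the left datum.

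For the other conditions we may take $i=0$, by Remark \ref{rem:sym}. Corollary \ref{cor:first} says that
\[
\varphi_0^*(P)=\max\bigl(m,\ \langle\wt(P),\alpha_0^\vee\rangle-\varphi_0(P)\bigr),
\]
so $J_0(P)\geq0$, which is \eqref{ks3}. When $e_0$ is applied, $m$ is unchanged and the second term grows by $1$. Therefore
\begin{equation}\label{eq:jump}
\varphi_0^*(e_0P)=
\begin{cases}
\varphi_0^*(P)+1&\text{if }J_0(P)=0,\\
\varphi_0^*(P)&\text{if }J_0(P)\geq1.
\end{cases}
\end{equation}
The second line, applied to $P$ and to $*P$, gives \eqref{ks5}.

For \eqref{ks4}, let $J_0(P)=0$ and $Q=e_0P$. By \eqref{eq:jump} and Proposition \ref{prop:neck}\eqref{n2}, $Q$ has no neck. So $P=f_0Q=f_0^*Q$, that is, $e_0^*P=e_0P$.

For \eqref{ks6}, let $J_0(P)\geq2$ and $Q=e_0e_0^*P$. By \eqref{ks5} we have $J_0(e_0^*P)=J_0(P)-1\geq1$, so \eqref{eq:jump} gives $\varphi_0^*(Q)=\varphi_0^*(f_0Q)>0$. Hence $f_0Q\neq f_0^*Q$, and $Q$ has a neck. Then $f_0f_0^*Q=f_0^*f_0Q=P$, that is, $Q=e_0^*e_0P$.

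Thus $\MV\simeq B(-\infty)$. Negation and Kashiwara's involution both fix $b_-$ and conjugate each $e_i$ to $e_i^*$, so they are equal. \qed

\section{$A_2^{(2)}$ MV polytopes}

\subsection{The polytopes}

In type $A_2^{(2)}$ we have $\delta=d_0\alpha_0+d_1\alpha_1$, where $(d_0,d_1)$ is $(2,1)$ or $(1,2)$ according to the labelling of the nodes. Put $\beta_\infty=\delta$ and
\begin{align*}
\beta_1&=\alpha_1,&\beta_2&=s_1\alpha_0,&\beta_3&=s_1s_0\alpha_1,&&\dots,\\
\beta_{-1}&=\alpha_0,&\beta_{-2}&=s_0\alpha_1,&\beta_{-3}&=s_0s_1\alpha_0,&&\dots.
\end{align*}
Define the width by $p_\infty-\op_\infty\in wd_1\alpha_1+\br\delta$. With these conventions, define MV polytopes and their crystal operators by Definitions \ref{def:MV} and \ref{def:ops}. For $(d_0,d_1)=(2,1)$ these are the polytopes of \cite[Section 5]{BDKT}, where $\beta_n$ and $\beta_{-n}$ are called $r_n$ and $r^n$.

\begin{Theorem}
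Theorems \ref{th:data} and \ref{th:crystal} hold in type $A_2^{(2)}$.
\end{Theorem}

\subsection{Proof of the theorem}

Property (R1) holds because $\beta_n$ and $\beta_{-n}$ are positive multiples of $d_1\alpha_1+(n-1)\delta$ and $d_0\alpha_0+(n-1)\delta$. Property (R2) holds by definition. For (R3), note that $\delta$ is primitive, and that two consecutive real roots are the image of the simple roots under a Weyl group element, up to signs.

Sections \ref{sec:MV} and \ref{sec:crystal} use only these properties, except in the following three places.
\begin{enumerate}
\item Exchanging the indices $0$ and $1$ now passes from one labelling to the other. So we prove each statement for both labellings at once.
\item In the proof of Lemma \ref{lem:middle}, the two possible vectors are $wd_1\alpha_1$ and $wd_1\alpha_1-w\delta$. In the proof of Proposition \ref{prop:hull}, $z_\infty=p_\infty+\lambda_1\delta-\lambda_1d_1\alpha_1$. The conclusions are unchanged.
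\item In the proof of Proposition \ref{prop:neck}\eqref{n1}, the translation by $-\alpha_0$ lowers $w$ by $1/d_0$. Here $d_0w=v_\infty$ is an integer greater than $d_0\lambda_1$, so $\lambda_1\leq w-1/d_0$, as required. \qed
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AIMMUW} S.~Allen, J.~Isaac, C.~Moscariello, R.~Muth, B.~D.~Uwase and L.~Walton, \emph{Kleshchev multipartitions, affine Mirkovi\'c-Vilonen polytopes, and representations of KLR algebras in type $A_1^{(1)}$}, arXiv:2606.00421.

\bibitem{And} J.~E.~Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. \textbf{116} (2003), 567--588.

\bibitem{BDKT} P.~Baumann, T.~Dunlap, J.~Kamnitzer and P.~Tingley, \emph{Rank 2 affine MV polytopes}, Represent. Theory \textbf{17} (2013), 442--468. Our references are to arXiv:1202.6416.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c-Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

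\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{Kam07} J.~Kamnitzer, \emph{The crystal structure on the set of Mirkovi\'c-Vilonen polytopes}, Adv. Math. \textbf{215} (2007), 66--93.

\bibitem{Kam10} J.~Kamnitzer, \emph{Mirkovi\'c-Vilonen cycles and polytopes}, Ann. of Math. (2) \textbf{171} (2010), 245--294.

\bibitem{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{MT} D.~Muthiah and P.~Tingley, \emph{Affine PBW bases and MV polytopes in rank 2}, Selecta Math. (N.S.) \textbf{20} (2014), 237--260.

\bibitem{TW} P.~Tingley and B.~Webster, \emph{Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras}, Compos. Math. \textbf{152} (2016), 1648--1696; arXiv:1210.6921.

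\end{thebibliography}

\end{document}
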